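\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}[2]{C_p(#1,#2)}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pseudocompactness and the TAP property]{A short proof of the
characterization of pseudocompactness by the TAP property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a topological group with no small subgroups and $X$ a
$G$-regular space. Shakhmatov and Sp\v{e}v\'{a}k proved that $X$ is
pseudocompact if and only if the group $\Cp{X}{G}$ is TAP, and if and
only if $\Cp{X}{G}$ contains no infinite product of nontrivial
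topological groups. We give a short proof of this theorem which uses
nothing deeper than the description of pseudocompactness by sequences of
open sets. It rests on one lemma of Orlicz--Pettis type, valid for every
topological group $G$: if $X$ is pseudocompact and all subsequences of a
sequence in $\Cp{X}{G}$ have convergent products, then the sequence
tends to the identity uniformly. The same lemma identifies the groups
$G$ such that $\Cp{X}{G}$ is TAP for all pseudocompact $X$: they are the
STAP groups of Dom\'{\i}nguez and Tarieladze.
\end{abstract}

\maketitle

Our reference for general topology is \cite{Engelking}. {\em Spaces are
non-empty and Tychonoff, and topological groups are Hausdorff (hence
Tychonoff).} We write $\N=\{0,1,2,\dots\}$, and $e$ is the identity of
the group $G$. An infinite product $\prod_{n=0}^\infty a_n$ in a
topological group {\em converges\/} if its partial products
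$a_0a_1\cdots a_n$ do.

A point $x$ is an {\em accumulation point\/} of a sequence
$\{W_n:n\in\N\}$ of sets if every neighborhood of $x$ meets $W_n$ for
infinitely many $n$. Recall that {\em in a pseudocompact space every
sequence of non-empty open sets has an accumulation point\/}; see
\cite[Theorem 3.10.22]{Engelking}.

\section{Introduction}

\begin{definition}
Let $X$ be a space and $G$ a topological group.
\begin{itemize}
\item[(i)] $\Cp{X}{G}$ is the subgroup of the topological group $G^X$
formed by the continuous functions. Its identity is denoted by $\one$.
\item[(ii)] $X$ is {\em $G$-regular\/} if, whenever $O\subseteq X$ is
open and $x\in O$, some $f\in\Cp{X}{G}$ equals $e$ outside $O$ and has
$f(x)\neq e$. If one element $g\neq e$ can serve as $f(x)$ for all $O$
and $x$, then $X$ is {\em $G^\star$-regular\/}.
\end{itemize}
\end{definition}

\begin{definition}
Let $G$ be a topological group.
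\begin{itemize}
\item[(i)] $G$ is {\em NSS\/} if some neighborhood of $e$ contains no
nontrivial subgroup.
\item[(ii)] A set $A\subseteq G$ is {\em absolutely productive\/} if
$\prod_{n=0}^\infty a_n^{z_n}$ converges in $G$ for all pairwise
distinct $a_0,a_1,\ldots\in A$ and all integers $z_0,z_1,\dots$.
\item[(iii)] $G$ is {\em TAP\/} if it has no infinite absolutely
productive set.
\end{itemize}
\end{definition}

The regularity conditions and the TAP property are due to Shakhmatov and
Sp\v{e}v\'{a}k \cite{SS}. Their main result \cite[Theorem 6.5]{SS},
restated below as Theorem~\ref{main}, shows that for an NSS group $G$ a
$G$-regular space $X$ is pseudocompact precisely when $\Cp{X}{G}$ is
TAP.

The difficult part is to deduce the TAP property from pseudocompactness.
In \cite{SS} one first proves that NSS groups are TAP, and then goes
through three stages. Countably compact spaces are treated by a
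recursive construction \cite[Lemma 6.1]{SS}. Pseudocompact spaces and
metrizable groups are reduced to this case by a theorem of
Arhangel'ski\u{\i} on $R$-quotient maps \cite[Lemma 6.2]{SS}. Finally,
arbitrary NSS groups are reduced to metrizable ones by Guran's embedding
theorem for $\omega$-bounded groups \cite[Theorem 6.3]{SS}. The
preliminary step was shortened by Dom\'{\i}nguez and Tarieladze
\cite{DT} and by Dikranjan, Shakhmatov and Sp\v{e}v\'{a}k \cite{DSS}:
raise each term of a sequence to a power lying outside a fixed
neighborhood of $e$, and note that the terms of a convergent product
tend to $e$. We are not aware of an earlier simplification of the three
stages.

The argument of \cite{DT,DSS} would apply to $\Cp{X}{G}$ if the terms of
the relevant products tended to $\one$ {\em uniformly\/}. In
Section~\ref{sec:uniform} we prove directly that they do, for every
pseudocompact $X$ and every $G$ (Lemma~\ref{uniform}). This replaces the
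preliminary step and all three stages, and neither of the two external
theorems is needed.

Lemma~\ref{uniform} is a statement of Orlicz--Pettis type. For scalar
functions on a compact space it goes back to Thomas \cite{Thomas}, and
versions for Abelian groups under sequential compactness assumptions can
be found in \cite{CLS}. Our proof combines two classical ideas, the
gliding hump and the interchange of two limits as in Grothendieck
\cite{Grothendieck} and, for pseudocompact spaces, Pt\'ak \cite{Ptak}.
The recursion in \cite[Lemma 6.1]{SS} is also a gliding hump. The
difference is that we fix an accumulation point {\em before\/} choosing
the humps, and then choose them close to it. This is what lets us work
with open sets, and so with pseudocompactness itself.

Section~\ref{sec:main} derives Theorem~\ref{main}. For completeness,
Section~\ref{sec:compact} deduces the characterization of compactness
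from \cite[Theorem 7.6]{SS}. The arguments for Lemma~\ref{product}, for
the implication (ii)$\Rightarrow$(iii) of Theorem~\ref{main} and for
Theorem~\ref{compact} are essentially the known ones. In
Section~\ref{sec:stap} we use Lemma~\ref{uniform} to find out how far
the NSS assumption can be weakened.

\section{Convergent products and uniform convergence}
\label{sec:uniform}

\begin{lemma}\label{uniform}
Let $X$ be a pseudocompact space, $G$ a topological group and
$\{f_n:n\in\N\}$ a sequence in $\Cp{X}{G}$ such that
$\prod_{k=0}^\infty f_{n_k}$ converges in $\Cp{X}{G}$ whenever
$n_0<n_1<\cdots$. Then for every neighborhood $U$ of $e$ we have
$f_n(X)\subseteq U$ for all but finitely many $n$.
\end{lemma}

\begin{proof}
Note that $f_n=(f_0\cdots f_{n-1})^{-1}(f_0\cdots f_n)$ tends to $\one$
pointwise. Suppose that the conclusion fails for some $U$, which we may
take to be closed. After passing to a subsequence, all the open sets
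$$
W_n=\{y\in X: f_n(y)\notin U\}
$$
are non-empty, so they have an accumulation point $x$. Choose an open
neighborhood $V$ of $e$ with $V^{-1}V\subseteq U$, and a continuous
function $g\mapsto|g|$ from $G$ to $[0,4]$ which equals $0$ at $e$ and
$4$ outside $V$. If $a,ab\in V$, then $b\in U$. Therefore,
\begin{equation}\label{hump}
|a|<4 \mbox{ and } b\notin U \quad\mbox{imply}\quad |ab|=4.
\end{equation}

We select $n_0<n_1<\cdots$ and points $x_0,x_1,\ldots\in X$ so that the
partial products $p_0=\one$, $p_{k+1}=p_kf_{n_k}$ satisfy, for every
$k\in\N$:
\begin{itemize}
\item[(a$_k$)] $|p_k(x)|<1$, and $|p_k(x_j)|>3$ for all $j<k$;
\item[(b$_k$)] $x_k$ lies in the open set
$N_k=\{y\in X:|p_j(y)|<1 \mbox{ for all } j\le k\}$.
\end{itemize}
Condition (a$_0$) is trivial. Assume that $n_j$ and $x_j$ have been
selected for $j<k$, and that (a$_0$),\,\dots,\,(a$_k$) hold. Then
$x\in N_k$, so $N_k$ meets $W_n$ for infinitely many $n$. Since
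$p_kf_n\to p_k$ pointwise as $n\to\infty$, the finitely many strict
inequalities in (a$_k$) remain true with $p_kf_n$ in place of $p_k$ for
all large $n$. Take an index $n_k$ having both properties and exceeding
the previous ones, and pick $x_k\in N_k\cap W_{n_k}$. This gives (b$_k$)
and all of (a$_{k+1}$) except $|p_k(x_k)f_{n_k}(x_k)|>3$, which follows
from \eqref{hump}.

By assumption, $p_k$ converges pointwise to a continuous function $p$.
Letting $k\to\infty$ in (a$_k$), we get $|p(x_j)|\ge3$ for every $j$.
Hence the open set
$$
O_k=\{y\in N_k:|p(y)|>2\}
$$
contains $x_k$. Let $y$ be an accumulation point of the sequence
$\{O_k:k\in\N\}$. As this sequence decreases, $y\in\overline{O_k}$ for
every $k$. Thus $|p_k(y)|\le1$ for every $k$, while $|p(y)|\ge2$. This
contradicts $p_k(y)\to p(y)$.
\end{proof}

\section{Pseudocompactness of $X$ and the TAP property}
\label{sec:main}

\begin{theorem}\label{TAP}
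The group $\Cp{X}{G}$ is TAP for every pseudocompact space $X$ and every
NSS group $G$.
\end{theorem}

\begin{proof}
Let $U$ be a neighborhood of $e$ containing no nontrivial subgroup.
Suppose that $f_0,f_1,\dots$ are distinct elements of an absolutely
productive subset of $\Cp{X}{G}$, all different from $\one$. Each $f_n$
takes a value other than $e$, and some power of this value lies outside
$U$. So there are integers $z_n$ with $f_n^{z_n}(X)\not\subseteq U$ for
all $n$. Since every subsequence of $\{f_n^{z_n}:n\in\N\}$ has a
convergent product, this contradicts Lemma~\ref{uniform}.
\end{proof}

\begin{lemma}\label{product}
If $G$ is a topological group and a $G$-regular space $X$ is not
pseudocompact, then a product $\prod_{n\in\N}H_n$ of nontrivial
topological groups embeds in $\Cp{X}{G}$ as a topological subgroup.
\end{lemma}

\begin{proof}
There are a continuous function $u:X\to\mathbb{R}$ and points $x_n$ with
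$u(x_{n+1})>u(x_n)+3$ for all $n$. Put
$U_n=\{y\in X:|u(y)-u(x_n)|<1\}$. Every point of $X$ has a neighborhood
meeting at most one of these non-empty open sets. The subgroup $H_n$ of
$\Cp{X}{G}$ formed by the functions equal to $e$ outside $U_n$ is
nontrivial, by $G$-regularity.

For $h=(h_n)\in\prod_{n\in\N}H_n$, let $\theta(h)$ be equal to $h_n$ on
each $U_n$ and to $e$ elsewhere. Near any point $\theta(h)$ coincides
with a single $h_n$, so $\theta(h)\in\Cp{X}{G}$. Clearly, $\theta$ is an
injective homomorphism. The topology of the product is generated by the
maps $h\mapsto h_n(y)$ with $n\in\N$ and $y\in U_n$. That of the image
is generated by the evaluations at the points $y\in\bigcup_nU_n$, the
other evaluations being constant on it. Since $\theta(h)(y)=h_n(y)$ for
$y\in U_n$, the map $\theta$ is a homeomorphism onto its image.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.5]{SS}}]\label{main}
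Let $G$ be an NSS group and $X$ a $G$-regular space. The following are
equivalent:
\begin{itemize}
\item[(i)] $X$ is pseudocompact;
\item[(ii)] $\Cp{X}{G}$ is TAP;
\item[(iii)] no subgroup of $\Cp{X}{G}$ is topologically isomorphic to a
product of infinitely many nontrivial topological groups.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{TAP}.

(ii)$\Rightarrow$(iii) Suppose that $\Cp{X}{G}$ contains such a product
$H=\prod_{i\in I}H_i$. For each $i\in I$ take $a_i\in H$ whose only
non-identity coordinate is the $i$th. In an infinite product of powers
of distinct $a_i$, each coordinate of the partial products is eventually
constant. Such a product therefore converges in $H$, and so in
$\Cp{X}{G}$. Thus $\{a_i:i\in I\}$ is an infinite absolutely productive
set.

(iii)$\Rightarrow$(i) follows from Lemma~\ref{product}.
\end{proof}

\section{Compactness of $X$}
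\label{sec:compact}

To pass from pseudocompactness to compactness we repeat, as is done in
\cite{SS}, the relevant part of the proof of the
Arhangel'ski\u{\i}--Pytkeev theorem \cite[Theorem II.1.1]{A}.

\begin{theorem}[{\cite[Theorem 7.6]{SS}}]\label{compact}
Let $G$ be a metrizable NSS group and $X$ a $G^\star$-regular space.
Then $X$ is compact if and only if $\Cp{X}{G}$ is TAP and has countable
tightness.
\end{theorem}

\begin{proof}
Suppose that $X$ is compact. Then $\Cp{X}{G}$ is TAP by
Theorem~\ref{TAP}. Let $d$ be a compatible metric on $G$, and let
$f\in\overline{A}$, where $A\subseteq\Cp{X}{G}$. For each $n\ge1$ the
open sets
$$
\{(y_1,\dots,y_n)\in X^n: d(a(y_i),f(y_i))<1/n \mbox{ for all } i\},
\qquad a\in A,
$$
cover $X^n$. Choose a finite $A_n\subseteq A$ giving a subcover. Then
$f$ lies in the closure of the countable set $\bigcup_nA_n$.

Conversely, suppose that $\Cp{X}{G}$ is TAP and has countable tightness.
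By Theorem~\ref{main}, $X$ is pseudocompact. Pseudocompact Lindel\"of
spaces are compact \cite[3.8.2, 3.10.1 and 3.10.21]{Engelking}, so it is
enough to find a countable subcover of a given open cover $\mathscr{U}$.
Let $g\neq e$ witness $G^\star$-regularity. For a finite $K\subseteq X$,
take pairwise disjoint open sets $O_x\ni x$ $(x\in K)$, each contained
in a member of $\mathscr{U}$. Take also $h_x\in\Cp{X}{G}$ equal to $g$
at $x$ and to $e$ outside $O_x$, and put
$f_K=g^{-1}\prod_{x\in K}h_x$. Then $f_K$ equals $e$ on $K$, and
finitely many members of $\mathscr{U}$ cover the set
$S_K=\{y\in X:f_K(y)\neq g^{-1}\}$.

The function $\one$ is in the closure of the set of all $f_K$, hence in
the closure of some countable subset $\{f_{K_n}:n\in\N\}$. For each
$y\in X$, the neighborhood $\{f:f(y)\neq g^{-1}\}$ of $\one$ contains
some $f_{K_n}$. Thus $X=\bigcup_nS_{K_n}$, and $\mathscr{U}$ has a
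countable subcover.
\end{proof}

\section{Weakening the NSS property}
\label{sec:stap}

One cannot replace ``NSS'' by ``TAP'' in Theorem~\ref{TAP}
\cite[Theorem 6.8]{SS}, even for compact $X$ \cite{DSS}. The exact
condition turns out to be an intermediate one, introduced in \cite{DT}.

\begin{definition}
A topological group $G$ is {\em STAP\/} if there is no sequence of
distinct elements $g_n\in G$ such that $g_n^{z_n}\to e$ for every
sequence of integers $z_n$.
\end{definition}

\begin{theorem}\label{stap}
For a topological group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is STAP;
\item[(ii)] $\Cp{X}{G}$ is TAP for every pseudocompact space $X$;
\item[(iii)] $\Cp{S}{G}$ is TAP, where $S=\N\cup\{\infty\}$ is the
convergent sequence.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Suppose that $f_0,f_1,\dots$ are distinct elements
of an absolutely productive subset of $\Cp{X}{G}$, all different from
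$\one$. Let $g_n\neq e$ be a value of $f_n$. Applying
Lemma~\ref{uniform} to $\{f_n^{z_n}:n\in\N\}$, we see that
$g_n^{z_n}\to e$ for all integers $z_n$. In particular, $g_n\to e$, so
some subsequence consists of distinct elements. This subsequence shows
that $G$ is not STAP.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i) Suppose that elements $g_n\neq e$ witness that $G$
is not STAP. Let $f_n\in\Cp{S}{G}$ equal $g_n$ at $n$ and $e$ elsewhere.
Any infinite product of powers of distinct $f_n$ converges pointwise to
a function of the form $n\mapsto g_n^{z_n}$, $\infty\mapsto e$, and
every such function is continuous. So $\{f_n:n\in\N\}$ is an infinite
absolutely productive set.
\end{proof}

\begin{remark}
The NSS property enters Theorems~\ref{main} and~\ref{compact} only
through Theorem~\ref{TAP}, so both remain true for STAP groups. For
metrizable groups the two properties coincide \cite{DT}, but in general
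the STAP property is strictly weaker. For example, topologize
$(\Z/2\Z)^{\omega_1}$ by taking the subgroups
$\{g: g(\beta)=0 \mbox{ for all }\beta<\alpha\}$, $\alpha<\omega_1$, as
a base at the identity. This group is not NSS. It is STAP because its
convergent sequences are eventually constant.
\end{remark}

\end{document}
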